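\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.5cm,bottom=3.5cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ens}[1]{\left\{ #1 \right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hol}{\mathcal H_\alpha^0[0,1]}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the H\"olderian invariance principle]
{A short proof of the H\"olderian weak invariance principle for
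$\tau$-dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Giraudo's invariance principle in H\"older spaces for
stationary $\tau$-dependent sequences, under its original assumption. The
H\"older modulus of the partial sum process is estimated directly, by an
induction on scales and Markov's inequality. No coupling, exponential inequality
or maximal inequality is needed, and no central limit theorem is invoked.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and notations}

Consider a strictly stationary sequence $(X_j)_{j\geq 0}$ of centered real random
variables on a probability space $(\Omega,\mathcal F,\mu)$. We leave aside the
trivial case $X_1=0$ a.s. Put $S_n:=X_1+\dots+X_n$, $S_0:=0$, and
\[
 S(t):=S_{[t]}+(t-[t])X_{[t]+1}\quad(t\geq 0),\qquad
 W_n(t):=n^{-1/2}S(nt)\quad (0\leq t\leq 1).
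\]
The question is whether $W_n$ converges in distribution, in a H\"older norm, to a
multiple of a standard Brownian motion $W$. Throughout the paper,
\[
 p>2\quad\text{and}\quad \alpha:=1/2-1/p .
\]

\subsection{H\"older spaces}

For $g\colon[0,1]\to\R$ and $0<\delta\leq 1$, let
\[
 w_\alpha(g,\delta):=\sup_{0<t-s\leq\delta}\frac{\abs{g(t)-g(s)}}{(t-s)^\alpha},
 \qquad \norm g_\alpha:=\abs{g(0)}+w_\alpha(g,1).
\]
The functions $g$ with $\lim_{\delta\to0}w_\alpha(g,\delta)=0$ form a separable
Banach space $\Hol$, which contains the paths of $W_n$. By the
Arzel\`a--Ascoli theorem (see the appendix), $(W_n)_{n\geq1}$ is tight in this
space as soon as
\begin{equation}\label{tight}
 \forall\varepsilon>0,\quad
 \lim_{\delta\to0}\limsup_{n\to\infty}\mu\ens{w_\alpha(W_n,\delta)>\varepsilon}=0.
\end{equation}

For i.i.d.\ sequences, the H\"olderian invariance principle goes back to Lamperti
\cite{Lam}, and Ra\v{c}kauskas and Suquet \cite{RS} proved that it holds in $\Hol$
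if and only if $t^p\mu\ens{\abs{X_1}>t}\to0$. Giraudo \cite{Gir} extended the
sufficiency to $\tau$-dependent sequences. His proof combines three results: a
tightness criterion coming from the Schauder decomposition of $\Hol$; the
Fuk--Nagaev inequality of Dedecker and Prieur \cite{DP}, which rests on coupling
and on an exponential bound for independent variables; and, for the finite
dimensional distributions, the theorem of Dedecker and Rio \cite{DR}. Dedecker and
Merlev\`ede \cite{DM} followed the same approach for $\alpha$-dependent sequences,
with a deviation bound based on martingale approximation and a Rosenthal type
inequality. Deviation inequalities are also the tool by which Giraudo and Sharipov
\cite{GS} treat $\tau$-dependent sequences in Besov spaces.

The proof below needs none of these results. The idea is that one does not have to
exclude every large increment. When a time interval becomes $K$ times longer, the
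increment allowed by the H\"older condition is multiplied by $K^\alpha$, and for
large $K$ this gain pays for a few exceptional subintervals. It is therefore enough
to exclude $r$ large increments which are close to one another but not adjacent.
The probability of such a configuration is nearly a product of $r$ factors, and
for large $r$ a first moment bound on each factor suffices.

Several ingredients are borrowed. That a large sum of small terms requires several
separate large fluctuations is the principle behind Hoffmann-J{\o}rgensen's
inequality \cite{HJ}. Inductions on scales which tolerate a few bad boxes are
familiar from multiscale analysis, as in \cite{FS}. In Lemma~\ref{lemma}, part (i)
is the covariance estimate of Dedecker and Doukhan \cite{DD}, and part (ii) is the
choice of a lag and a truncation level made in \cite{Rio,DP}; we prove both. The
limit is identified by the method of \cite[Section~19]{Bil}.

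\subsection{$\tau$-dependence coefficient}

We recall the coefficients of \cite{DP}, in the form used in \cite{Gir}. If $U$ is
an integrable random variable with law $\mu_U$ and conditional law
$\mu_{U\mid\mathcal M}$ given a $\sigma$-algebra $\mathcal M$, set
\[
 \tau(\mathcal M,U):=\E\sup_h
 \abs{\int h\,\mathrm d\mu_{U\mid\mathcal M}-\int h\,\mathrm d\mu_U},
\]
where $h$ ranges over the $1$-Lipschitz functions on $\R$. With
$\mathcal M_j:=\sigma(X_i,i\leq j)$, let
\[
 \tau(k):=\sup\frac 1l\,\tau\bigl(\mathcal M_j,\varphi(X_{j_1},\dots,X_{j_l})\bigr).
\]
Here the supremum is over $j,l\geq1$, over $j+k\leq j_1<\dots<j_l$, and over the
functions $\varphi\colon\R^l\to\R$ which are $1$-Lipschitz for the $\ell^1$ norm.
The sequence $(\tau(k))$ is non-increasing. Taking for $\varphi$ the sum of the
coordinates and conditioning on $\mathcal M_j$, we get the only other property
that we need: if $Y$ is $\mathcal M_j$-measurable, $\abs Y\leq1$, and $h$ is
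$L$-Lipschitz, then
\begin{equation}\label{dep}
 \abs{\Cov\bigl(Y,h(S_{a+l}-S_a)\bigr)}\leq L\,l\,\tau(k)
 \qquad\text{whenever } a+1\geq j+k .
\end{equation}

\begin{nota}\label{notation}
For $0<u\leq 1$, let
\begin{align*}
 Q(u)&:=\inf\ens{s\geq0:\mu\ens{\abs{X_1}>s}\leq u}, &
 H(u)&:=\int_0^uQ(z)\,\mathrm dz,\\
 m(u)&:=\inf\ens{k\geq1:\tau(k)\leq 2H(u)}, &
 R(u)&:=m(u)Q(u),
\end{align*}
with $\inf\emptyset=\infty$ and $\infty\cdot0=0$. For $t\geq 0$, let
\[
 \Lambda(t):=\int_0^1Q(u)\mathbf 1\ens{R(u)>t}\mathrm du .
\]
\end{nota}

The function $R$ is non-increasing and $R\geq Q$. We shall use the standard facts
that $Q$ has the law of $\abs{X_1}$ under Lebesgue measure, that
$s<Q(u)$ is equivalent to $u<\mu\ens{\abs{X_1}>s}$, and that
$\E[\abs{X_j}\mathbf 1_A]\leq H(\mu(A))$ for every event $A$.

\section{Main results}

\subsection{The invariance principle}

The following statement is Theorem~2.1 of \cite{Gir}.

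\begin{theo}\label{main}
Let $p>2$ and let $(X_j)_{j\geq0}$ be a strictly stationary centered sequence with
\begin{equation}\label{cond}
 \lim_{t\to\infty}t^{p-1}\Lambda(t)=0 .
\end{equation}
Then the series
$\sigma^2:=\operatorname{Var}(X_1)+2\sum_{k\geq1}\Cov(X_1,X_{1+k})$ converges
absolutely, and
\[
 W_n\to\sigma W\quad\text{in distribution in }\mathcal H^0_{1/2-1/p}[0,1].
\]
\end{theo}

\begin{rem}
In \cite{Gir}, $X_j$ is written $f\circ T^j$ and $m$ is written
$(\tau/2)^{-1}\circ G_f^{-1}$. Allowing $k=0$ in the definition of $m$ does not
change \eqref{cond}. Indeed, $\tau(0)\geq\E\abs{X_1}>0$, so this affects $R$ only
on an interval $[u_0,1]$ with $u_0>0$, on which both versions of $R$ are at most
$Q(u_0)$.
\end{rem}

\begin{rem}
The proof works for any non-increasing sequence $(\tau(k))$ satisfying
\eqref{dep}. In particular, $\tau$ may be replaced by the smaller coefficient
$\theta$ of \cite{DD}, in which the supremum over Lipschitz functions is taken
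outside the expectation. The result of \cite{Gir} on strongly mixing sequences is
a corollary of Theorem~\ref{main}; the one on $\rho$-mixing sequences is a separate
statement, which we do not discuss.
\end{rem}

\subsection{An inequality for the H\"older modulus}

Theorem~\ref{main} will follow from a single estimate. Fix integers $r$ and $K$,
depending only on $p$, such that
\[
 r\geq 2p\quad\text{and}\quad K^\alpha\geq 2r+1 .
\]

\begin{propo}\label{modulus}
Let $(X_j)_{j\geq0}$ be strictly stationary, with $\E\abs{S_N}\leq B\sqrt N$ for
all $N\geq1$. Let $n,q\geq1$ be integers, $M\geq0$, $\lambda>0$ and
$0<\delta\leq1$. If $qM\leq x:=\lambda n^{1/p}$, then
\begin{equation}\label{ineq}
 \mu\ens{w_\alpha(W_n,\delta)>2K\lambda}\leq
 C\delta\Bigl(\frac B\lambda\Bigr)^r+
 C\,\frac nx\Bigl(\tau(q)+\E(\abs{X_1}-M)_+\Bigr),
\end{equation}
where $C$ depends only on $p$.
\end{propo}

\section{Proofs}

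\begin{proof}[Proof of Proposition~\ref{modulus}]
For $k\geq0$, put
\[
 N_k:=qK^k,\qquad y_k:=2xN_k^\alpha .
\]
A \emph{$k$-block} is an interval $[(j-1)N_k,jN_k]\subset[0,n]$, where the index
$j$ is an integer. It is \emph{bad} if the increment of $S$ over it exceeds
$y_k/K$ in absolute value. A \emph{$k$-cluster} is a family of $r$ bad $k$-blocks
whose indices $j_1<\dots<j_r$ have the same parity and satisfy $j_r<j_1+K$.
Finally, let $\Sigma:=\sum_{i=1}^n(\abs{X_i}-M)_+$.

\smallskip
\emph{Step 1. If $\Sigma\leq x$ and there is no $k$-cluster with $N_k<n\delta$,
then $w_\alpha(W_n,\delta)\leq 2K\lambda$.}

In this step, $0\leq s<t\leq n$ and $t-s\leq n\delta$. The slope of $S$ on
$(i-1,i)$ is at most $M+(\abs{X_i}-M)_+$ in absolute value. Hence, if $t-s\leq q$,
\begin{equation}\label{base}
 \abs{S(t)-S(s)}\leq M(t-s)+\Sigma\min\ens{t-s,1}
 \leq 2x\min\ens{t-s,1}\leq 2x(t-s)^\alpha .
\end{equation}
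We show by induction on $k$ that
\begin{equation}\label{induction}
 t-s\leq N_k\quad\Longrightarrow\quad\abs{S(t)-S(s)}\leq y_k .
\end{equation}
The case $k=0$ follows from \eqref{base}. Assume \eqref{induction} for $k$, and let
$N_k<t-s\leq N_{k+1}$. Then $N_k<n\delta$, so there is no $k$-cluster. The multiples
of $N_k$ cut $[s,t]$ into at most $K$ consecutive $k$-blocks and at most two
shorter pieces. At most $2r-2$ of these blocks are bad, since among $2r-1$ indices
there are $r$ of the same parity. We apply the induction hypothesis to the bad
blocks and to the two pieces. Each remaining block contributes at most $y_k/K$, so
\[
 \abs{S(t)-S(s)}\leq 2r\,y_k+K\cdot\frac{y_k}K\leq K^\alpha y_k=y_{k+1}.
\]
This proves \eqref{induction}. If $t-s>q$, choose $k$ with
$N_k<t-s\leq N_{k+1}$; then
\[
 \abs{S(t)-S(s)}\leq y_{k+1}=2K^\alpha xN_k^\alpha\leq 2Kx(t-s)^\alpha .
\]
By \eqref{base}, the last bound also holds for $t-s\leq q$. Rescaling gives
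$w_\alpha(W_n,\delta)\leq 2Kx\,n^{\alpha-1/2}=2K\lambda$.

\smallskip
\emph{Step 2. The probability of a cluster.}

Fix $k$ with $N_k<n\delta$ and $r$ distinct $k$-blocks with indices of the same
parity. Let $U_1,\dots,U_r$ be the increments of $S$ over them, from left to right.
The function $h(z):=\min\ens{1,K\abs z/y_k}$ is $(K/y_k)$-Lipschitz, takes its
values in $[0,1]$, and $h(U_i)=1$ when the $i$th block is bad. Moreover,
\[
 \E h(U_i)\leq\frac{KB\sqrt{N_k}}{y_k}
 =\frac{KB}{2\lambda}\Bigl(\frac{N_k}n\Bigr)^{1/p}.
\]
The blocks are at distance at least $N_k\geq q$ from one another. Thus \eqref{dep},
with $Y=h(U_1)\cdots h(U_{i-1})$, gives for $2\leq i\leq r$
\[
 \E\bigl[h(U_1)\cdots h(U_i)\bigr]\leq
 \E\bigl[h(U_1)\cdots h(U_{i-1})\bigr]\,\E h(U_i)+\frac{KN_k\tau(q)}{y_k}.
\]
Iterating, and using $r/p\geq2$ and $N_k\leq n$, we see that the $r$ blocks are all
bad with probability at most
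\[
 \Bigl(\frac{KB}{2\lambda}\Bigr)^r\Bigl(\frac{N_k}n\Bigr)^2
 +\frac{rKN_k\tau(q)}{y_k}.
\]
There are at most $K^{r-1}n/N_k$ choices for the indices of a $k$-cluster, and
$y_k\geq xK^{k\alpha}$. Consequently, with $C'$ depending only on $p$,
\[
 \mu\ens{\text{there is a $k$-cluster}}\leq
 C'\Bigl(\frac B\lambda\Bigr)^r\frac{N_k}n+C'\,\frac{n\tau(q)}x\,K^{-k\alpha}.
\]
We sum over the $k$ such that $N_k<n\delta$. Both sums are geometric, and the terms
$N_k/n$ add up to at most $2\delta$. Since
$\mu\ens{\Sigma>x}\leq nx^{-1}\E(\abs{X_1}-M)_+$ by Markov's inequality, Step~1
yields \eqref{ineq}.
\end{proof}

Condition \eqref{cond} serves only to provide $B$, $q$ and $M$.

\begin{lem}\label{lemma}
Assume \eqref{cond}.
\begin{enumerate}
 \item[(i)] We have $\E X_1^2<\infty$ and
 $\sum_{k\geq1}\abs{\Cov(X_1,X_{1+k})}<\infty$. Consequently,
 $\E S_N^2/N\to\sigma^2$ and $B:=\sup_N\E\abs{S_N}/\sqrt N$ is finite.
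 \item[(ii)] There are $x_0\geq1$ and a bounded function $\psi$ on $[x_0,\infty)$,
 tending to $0$ at infinity, with the following property. For each $x\geq x_0$,
 there exist an integer $q\geq1$ and a number $M\geq\E\abs{X_1}/2$ such that
 \[
  qM\leq x\quad\text{and}\quad
  \tau(q)+\E(\abs{X_1}-M)_+\leq x^{1-p}\psi(x).
 \]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\Lambda\leq\E\abs{X_1}$ and $p>2$, condition \eqref{cond} gives
\[
 \E X_1^2\leq\int_0^1Q(u)R(u)\,\mathrm du=\int_0^\infty\Lambda(t)\,\mathrm dt<\infty .
\]
Write $X_1=\int_0^\infty Y_s\,\mathrm ds$ with
$Y_s:=\operatorname{sign}(X_1)\mathbf 1\ens{\abs{X_1}>s}$, and let
$a_s:=\mu\ens{\abs{X_1}>s}$. For $k\geq1$, the quantity $\abs{\E[Y_sX_{1+k}]}$ is
at most $\tau(k)$ by \eqref{dep}, and it is at most $H(a_s)$. So it is bounded by
\[
 \min\ens{\tau(k),2H(a_s)}=2\int_0^{a_s}Q(u)\mathbf 1\ens{2H(u)<\tau(k)}\mathrm du .
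\]
Now $u<a_s$ means $s<Q(u)$, and $2H(u)<\tau(k)$ means $k<m(u)$. Integrating in $s$
and summing over $k$, we obtain
\[
 \sum_{k\geq1}\abs{\Cov(X_1,X_{1+k})}
 \leq2\sum_{k\geq1}\int_0^1Q(u)^2\mathbf 1\ens{k<m(u)}\mathrm du
 \leq2\int_0^1Q(u)R(u)\,\mathrm du<\infty .
\]

(ii) The function $H$ is continuous, with $H(0)=0$ and $H(1)=\E\abs{X_1}>0$. For
large $x$, we may therefore choose $u\in(0,1)$ such that
\[
 H(u)=\Lambda(x)+x^{-p}\leq\E\abs{X_1}/2 .
\]
Put $q:=m(u)$ and $M:=Q(u)$. Then
$\E(\abs{X_1}-M)_+=\int_0^u(Q(z)-M)\,\mathrm dz\leq H(u)$, and in particular
$M\geq\E\abs{X_1}-H(u)\geq\E\abs{X_1}/2$. If $R(u)>x$, then $R>x$ on $(0,u]$, so
$\Lambda(x)\geq H(u)$, which is false. Hence $qM=R(u)\leq x$. Thus $q$ is finite and
$\tau(q)\leq2H(u)$. We conclude by taking
$\psi(x):=3x^{p-1}(\Lambda(x)+x^{-p})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Tightness.} We insert in Proposition~\ref{modulus} the values of $B$, $q$ and
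$M$ given by Lemma~\ref{lemma}. As $n/x=\lambda^{-p}x^{p-1}$, we get, whenever
$\lambda n^{1/p}\geq x_0$,
\begin{equation}\label{final}
 \mu\ens{w_\alpha(W_n,\delta)>2K\lambda}\leq
 C\delta(B/\lambda)^r+C\lambda^{-p}\psi(\lambda n^{1/p}).
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$ gives \eqref{tight}, so
$(W_n)_{n\geq1}$ is tight in $\Hol$.

\smallskip
\emph{Identification of the limit.} Let $Z$ be the limit in distribution of a
subsequence of $(W_n)_{n\geq1}$. Its paths are continuous and $Z(0)=0$. Taking
$\delta=1$ in \eqref{final}, we find that
$\sup_n\mu\ens{\norm{W_n}_\alpha>\lambda}=O(\lambda^{-p})$ as $\lambda\to\infty$.
Hence $(\norm{W_n}_\alpha^2)_{n\geq1}$ is uniformly integrable. The process
$V_n(t):=n^{-1/2}S_{[nt]}=W_n([nt]/n)$ satisfies
\[
 \abs{V_n(t)}\leq\norm{W_n}_\alpha,\qquad
 \abs{V_n(t)-W_n(t)}\leq n^{-\alpha}\norm{W_n}_\alpha .
\]
Along the subsequence, its finite dimensional distributions thus converge to those
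of $Z$, together with the first two moments. By Lemma~\ref{lemma}(i),
\[
 \E Z(t)=0,\qquad\E Z(t)^2=\sigma^2t .
\]

Let $0<s_1<\dots<s_d=s<s'<t\leq1$, let $g\colon\R^d\to[-1,1]$ be continuous, and
let $h\colon\R\to\R$ be bounded and $1$-Lipschitz. Lemma~\ref{lemma}(ii) with
$x=\sqrt n$ provides integers $q_n=O(\sqrt n)$ such that
$\tau(q_n)=o(n^{(1-p)/2})$. For large $n$ we have $[ns']-[ns]\geq q_n$, so by
\eqref{dep},
\[
 \abs{\Cov\bigl(g(V_n(s_1),\dots,V_n(s_d)),\,h(V_n(t)-V_n(s'))\bigr)}
 \leq\sqrt n\,\tau(q_n)\to0 .
\]
Therefore $Z(t)-Z(s')$ is independent of $(Z(s_1),\dots,Z(s_d))$. Letting $s'$
decrease to $s$, we see that $Z$ has independent increments.

It follows that $Z(t)$ and $Z(t)^2-\sigma^2t$ are continuous martingales starting
from $0$. By L\'evy's characterization of Brownian motion
\cite[Chapter~IV, Theorem~3.6]{RY}, $Z$ has the finite dimensional distributions
of $\sigma W$ (if $\sigma=0$, simply $Z=0$). These determine a law on $\Hol$,
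because the space is separable and its norm is computed from countably many
evaluations. So $\sigma W$ is the only limit point of the tight sequence
$(W_n)_{n\geq1}$, and the theorem is proved.
\end{proof}

\appendix
\section{Appendix}

For completeness, we recall why \eqref{tight} implies tightness. Each $W_n$ belongs
to $\Hol$, so the upper limit in \eqref{tight} may be replaced by a supremum over
$n$. Given $\eta>0$, choose $\delta_i\in(0,1]$ such that
$\sup_n\mu\ens{w_\alpha(W_n,\delta_i)>1/i}\leq\eta2^{-i}$ for $i\geq1$. Then each
$W_n$ lies with probability at least $1-\eta$ in
\[
 A:=\ens{g: g(0)=0\text{ and }w_\alpha(g,\delta_i)\leq1/i\text{ for all }i\geq1}
 \subset\Hol .
\]
By the Arzel\`a--Ascoli theorem, $A$ is compact for the uniform norm. Since
$\norm{g-g'}_\alpha\leq2/i+2\delta_i^{-\alpha}\norm{g-g'}_\infty$ for all
$g,g'\in A$ and $i\geq1$, it is also compact in $\Hol$.

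\end{document}
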